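\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Span}{span}
\newcommand{\OneInThree}{\textnormal{1-in-3}}
\newcommand{\NAE}{\textnormal{NAE-3}}
\newcommand{\relstr}[1]{\mathbb{#1}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\peel}{\searrow}

\begin{document}

\title{Tractable Sandwiches for 1-in-3 versus Not-All-Equal\\ Can Be Finitary in Any Fixed Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
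\maketitle

\begin{abstract}
The promise problem 1-in-3-SAT versus Not-All-Equal-3-SAT is solvable in polynomial time by a trivial reduction to a CSP over the integers. Barto proved that no tractable finite template can take the place of the integers, unless P=NP. He asked whether the same holds for $\omega$-categorical templates, those with finitely many orbits of $k$-tuples for all $k$. We show that it fails when finiteness is required in any one fixed arity: for every $k$, the problem is sandwiched by a countable structure that has finitely many orbits of $k$-tuples and a polynomial time CSP. The structure depends on $k$, so the $\omega$-categorical question itself remains open.
\end{abstract}

\section{Introduction}

Suppose we are given a list of triples of variables, together with the promise that some $0,1$ assignment puts exactly one $1$ into each triple. Finding such an assignment is NP-hard~\cite{Sch78}. Finding an assignment under which no triple is constant is easy~\cite{BG19,BG21}: solve the equations $x+y+z=1$ over $\mathbb{Z}$, or over $\mathbb{Q}\setminus\{1/3\}$, and compare each value with $1/3$.

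These algorithms solve a problem about two-element structures by passing through an infinite one. Barto~\cite{Bar19} showed that this cannot be avoided. The present paper is about how infinite the intermediate structure has to be. We show that its tuples of any prescribed length may fall into finitely many classes up to symmetry. The precise statement is Theorem~\ref{thm:main}, and we begin with its context.

\subsection{Sandwiches}

For a relational structure $\relstr{C}$, the problem $\CSP(\relstr{C})$ asks whether a given finite structure has a homomorphism to $\relstr{C}$. For a pair of structures with $\relstr{A}\to\relstr{B}$, the promise problem $\PCSP(\relstr{A},\relstr{B})$ asks to tell inputs that map to $\relstr{A}$ from inputs that do not map to $\relstr{B}$. The problem above is the search version of $\PCSP(\OneInThree,\NAE)$, where
\begin{align*}
\OneInThree &= (\{0,1\};\ \{(1,0,0),(0,1,0),(0,0,1)\}),\\
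\NAE &= (\{0,1\};\ \{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}).
\end{align*}
A \emph{sandwich} for $(\relstr{A},\relstr{B})$ is a structure $\relstr{C}$ with $\relstr{A}\to\relstr{C}\to\relstr{B}$. Every algorithm for $\CSP(\relstr{C})$ then solves $\PCSP(\relstr{A},\relstr{B})$. This is the simplest kind of pp-construction~\cite{BOP18,BBKO21}.

\begin{theorem}[\cite{Bar19}]\label{thm:barto}
Every finite sandwich for $(\OneInThree,\NAE)$ has an NP-complete CSP.
\end{theorem}

More templates with this property were found in~\cite{AB21}.

\subsection{Between finite and numerical templates}

The usual substitute for a finite domain is a large automorphism group. A countable structure is \emph{$\omega$-categorical} if, for each $k$, its automorphism group has finitely many orbits of $k$-tuples. Much of the finite-domain theory survives for such structures, including an algebraic criterion for hardness~\cite{BP20}. Barto asked whether Theorem~\ref{thm:barto} survives as well~\cite[Question~4.1]{Bar19}.

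The closest earlier results concern other templates. Mottet~\cite{Mot25} found finite templates that have a tractable $\omega$-categorical sandwich but, unless P=NP, no tractable finite one. Pinsker, Rydval, Sch\"obi, Spiess, and Winkler~\cite{PRSSW25} derived such templates from essentially every tractable reduct of a finitely bounded homogeneous structure. These constructions start from the infinite structure and build a promise problem around it. They do not provide a sandwich for $(\OneInThree,\NAE)$.

The two numerical sandwiches for this template have infinitely many orbits already on pairs. Substitute $u=3x-1$, so that $u$ is never zero and the constraint reads $u_1+u_2+u_3=0$. A chain of $j$ constraints of the form $u+u+u'=0$ forces its last variable to be $(-2)^j$ times its first. Each chain is satisfiable, but two chains of different lengths with the same ends are not. It follows that \emph{every} structure with the same CSP has infinitely many orbits of pairs. To get fewer orbits one has to change the algorithm, and not only the template.

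\subsection{No fixed arity forces hardness}

Our main result is that such a change is possible, in every arity.

\begin{theorem}\label{thm:main}
For every $k\geq 1$ there is a countable structure $\relstr{C}$ such that
\begin{enumerate}
\item $\OneInThree\to\relstr{C}\to\NAE$,
\item the automorphism group of $\relstr{C}$ has finitely many orbits of $k$-tuples, and
\item $\CSP(\relstr{C})$ is solvable in polynomial time.
\end{enumerate}
\end{theorem}

Thus, unless P=NP, Theorem~\ref{thm:barto} becomes false when ``finite'' is weakened to ``finitely many orbits of $k$-tuples'', no matter how large $k$ is. This falls short of a negative answer to Barto's question, which needs one structure for all $k$. It does show that a positive answer must use the orbits of tuples whose length is not bounded in advance. We return to the remaining gap in Section~\ref{sec:conclusion}.

The proof divides the work of the numerical algorithm between two fields. Rational solutions are needed to produce a coloring, but they are found layer by layer and their values are then forgotten. What we remember about a tuple is recorded over a finite field, where there are only finitely many possibilities. A sparsity condition makes the two fields agree on small sets.

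Several ingredients are borrowed. The use of linear algebra to two-color hypergraphs goes back to Seymour~\cite{Sey74}. Removing variables in layers is familiar from the algorithms for temporal CSPs~\cite{BK10}. Bounding closures by a counting condition that survives free amalgamation is Hrushovski's idea; see~\cite{BBHS26} for an account and a recent application to CSPs. The last step, from a class of finite structures to a template, is the existential positive closure of Bodirsky, Hils, and Martin~\cite{BHM12}, carried out in a single arity.

\section{Preliminaries}

\subsection{Structures and types}

All our structures have a single ternary relation, whose members we call \emph{triples}. From now on a structure is denoted by the same letter as its domain, and subsets are regarded as induced substructures.

A \emph{primitive positive (pp) formula} is an existentially quantified conjunction of atomic formulas, equalities included. The \emph{pp-type} of a tuple is the set of pp-formulas it satisfies. Homomorphisms preserve the truth of pp-formulas.

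Let $\vc{a}$ and $\vc{b}$ be tuples of the same length in structures $X$ and $Y$. The \emph{gluing} of $X$ and $Y$ along $\vc{a}=\vc{b}$ is obtained from their disjoint union by identifying $a_i$ with $b_i$ for all $i$. Its triples are the images of the triples of $X$ and $Y$. A homomorphism from the gluing is the same thing as a pair of homomorphisms, from $X$ and from $Y$, that send $\vc{a}$ and $\vc{b}$ to the same tuple.

\subsection{Peeling}

A map $v$ from a structure to a ring is \emph{balanced} if $v(x)+v(y)+v(z)=0$ for every triple $(x,y,z)$.

\begin{definition}
Let $X$ be a finite structure and $Z\subseteq X$. We say that $X$ \emph{peels to} $Z$, written $X\peel Z$, if for every $Y$ with $Z\subsetneq Y\subseteq X$ there is a balanced map $Y\to\mathbb{Q}$ that is zero on $Z$ but not identically zero.
\end{definition}

Note that the map is required to respect only the triples inside $Y$.

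\begin{lemma}\label{lem:peel}
Let $X$ be a finite structure.
\begin{enumerate}
\item[(a)] If $X\peel Z$ and $h\colon X'\to X$ is a homomorphism from a finite structure, then $X'\peel h^{-1}(Z)$.
\item[(b)] If $X\peel Z$ and $Z\peel Z'$, then $X\peel Z'$.
\item[(c)] If $X\peel\emptyset$, then $X\to\NAE$.
\item[(d)] For each $S\subseteq X$ there is a least set $\cl(S)\supseteq S$ to which $X$ peels, and it can be computed in polynomial time. Every balanced map $\cl(S)\to\mathbb{Q}$ that is zero on $S$ is identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y\supsetneq h^{-1}(Z)$, then $h(Y)\cup Z\supsetneq Z$. Take the map provided for $h(Y)\cup Z$ and compose it with $h$.

(b) Let $Y\supsetneq Z'$. If $Y\subseteq Z$, use $Z\peel Z'$. Otherwise take the map provided for $Y\cup Z$ by $X\peel Z$ and restrict it to $Y$.

(c) We use induction on $|X|$. If $X$ is nonempty, take a nonzero balanced map $v\colon X\to\mathbb{Q}$. Its zero set is smaller than $X$ and peels to $\emptyset$, so it maps to $\NAE$. Extend this homomorphism by sending positive elements to $1$ and negative elements to $0$. A triple that is not inside the zero set has sum zero, so it contains elements of both signs.

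(d) Start with $T=X$. As long as there is a nonzero balanced map $T\to\mathbb{Q}$ that is zero on $S$, replace $T$ by its zero set. Each set peels to the next one, so $X$ peels to the final set $T$ by (b). This set has the last property in (d). Suppose that $X\peel Z\supseteq S$ and $T\not\subseteq Z$. The map provided for $T\cup Z$ then restricts to a nonzero balanced map on $T$ that is zero on $S$, a contradiction. So $T$ is the least set.
\end{proof}

\section{A tractable sandwich with few orbits}

We now prove Theorem~\ref{thm:main}. Fix $k\geq 1$ and define
$$
f(0)=1,\qquad f(r)=3^{2^{r-1}}\quad (r\geq 1).
$$
This function is increasing, and for $r\geq 1$ it satisfies
\begin{equation}\label{eq:f}
f(r)\geq 2f(r-1)\qquad\mbox{and}\qquad f(r)\geq f(r-1)^2 .
\end{equation}
Put $m=f(3k)$ and $H=3^m$, and fix a prime
$$
p> m!\,H^m .
$$
All vector spaces below are finite-dimensional and over $\Fp$, unless stated otherwise.

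Subsection~\ref{subsec:good} introduces certain sets of vectors, the good configurations, and the class $\KK$ of finite structures that map to them. In Subsection~\ref{subsec:glue} we assign to each $k$-tuple in a good configuration one of finitely many profiles, and show that two configurations can be glued along tuples with the same profile. This is the central step. Subsection~\ref{subsec:alg} shows that $\KK$ can be recognized in polynomial time. Subsection~\ref{subsec:template} turns $\KK$ into a template whose orbits of $k$-tuples are counted by the profiles.

\subsection{Good configurations}\label{subsec:good}

A \emph{configuration} is a subset $N$ of a vector space. We regard it as the structure whose triples are all $(x,y,z)\in N^3$ with $x+y+z=0$. A linear map that sends one configuration into another is a homomorphism. The restriction of a linear functional to a configuration is balanced.

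\begin{definition}
A configuration $N$ is \emph{sparse} if every subspace of dimension $r\leq 3k$ contains at most $f(r)$ elements of $N\cup\{0\}$.

It is \emph{good} if $0\notin N$, it is sparse, and $N\peel N\cap U$ for every subspace $U$ spanned by at most $2k$ elements of $N$.

We denote by $\KK$ the class of all finite structures that have a homomorphism to a good configuration.
\end{definition}

Since $f$ is increasing, it is enough to test sparsity on subspaces spanned by elements of $N$. In particular, neither notion depends on the ambient space. Subsets of sparse configurations are sparse.

\begin{lemma}\label{lem:sandwich}
The structure $\OneInThree$ is in $\KK$, and every member of $\KK$ maps to $\NAE$.
\end{lemma}

\begin{proof}
Let $N=\{2,-1\}\subseteq\Fp$. As $p>3$, the triples of $N$ are exactly the permutations of $(2,-1,-1)$, so $N$ is isomorphic to $\OneInThree$. It is sparse because $f(1)=3$. The rational values $2$ and $-1$ form a balanced map without zeros, so $N\peel\emptyset$. The condition for $U=\Fp$ is trivial. Hence $N$ is good.

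Taking $U=\{0\}$ in the definition, every good configuration peels to $\emptyset$. The second claim thus follows from Lemma~\ref{lem:peel}(c).
\end{proof}

The next lemma is the link between the two fields.

\begin{lemma}\label{lem:lift}
Let $Y$ be a structure with at most $m$ elements and let $Z\subseteq Y$. Every balanced map $Y\to\Fp$ that is zero on $Z$ is a linear combination of reductions modulo $p$ of balanced maps $Y\to\mathbb{Z}$ that are zero on $Z$ and have all values in $[-H,H]$.
\end{lemma}

\begin{proof}
Let $A$ be the matrix whose rows are indexed by the triples, whose columns are indexed by $Y\setminus Z$, and whose entries count the occurrences of an element in a triple. The balanced maps that are zero on $Z$ form the kernel of $A$. The entries are nonnegative and each row sums to at most $3$. So every minor of $A$ has absolute value at most $3^m=H<p$. Therefore $A$ has the same rank $\rho$ over $\mathbb{Q}$ and over $\Fp$.

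Choose a nonsingular $\rho\times\rho$ submatrix and let $\delta$ be its determinant (with $\delta=1$ if $\rho=0$). For each column $j$ outside this submatrix, Cramer's rule gives an integer vector in the kernel of $A$ whose entry at $j$ is $\delta$, whose entries at the other outside columns are $0$, and whose remaining entries are minors of $A$ up to sign. Since $p\nmid\delta$, the reductions of these vectors are linearly independent. Their number is the dimension of the kernel over $\Fp$, so they span it.
\end{proof}

\subsection{Good configurations can be glued}\label{subsec:glue}

We first record what happens when two configurations overlap only in a common subspace.

\begin{lemma}\label{lem:union}
Let $V$ and $V'$ be subspaces of a vector space and let $W=V\cap V'$. Let $N\subseteq V$ and $N'\subseteq V'$ be sparse configurations with $N\cap W=N'\cap W$, and let $M=N\cup N'$.
\begin{enumerate}
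\item[(a)] The configuration $M$ is sparse.
\item[(b)] If $N'\peel Z'$ and $N'\cap W\subseteq Z'$, then $M\peel N\cup Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assumptions give $M\cap V=N$ and $M\cap V'=N'$.

(a) Let $U$ be a subspace of dimension $r\leq 3k$. If $U\subseteq V$ or $U\subseteq V'$, we use the sparsity of $N$ or $N'$. Otherwise $U\cap V$ and $U\cap V'$ have dimension at most $r-1$. Then $U$ contains at most $2f(r-1)\leq f(r)$ elements of $M\cup\{0\}$.

(b) Each triple of $M$ lies in $N$ or in $N'$. Indeed, two of its three entries lie in the same one of these sets, say in $N$, and then the third entry is in $M\cap V=N$.

Now let $N\cup Z'\subsetneq Y\subseteq M$. Then $Y\cap N'\supsetneq Z'$, so there is a nonzero balanced map $Y\cap N'\to\mathbb{Q}$ that is zero on $Z'$. Since $N\cap N'\subseteq Z'$, we may extend it by zero on $N$. The extension is balanced by the previous paragraph.
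\end{proof}

\begin{lemma}\label{lem:disjoint}
The class $\KK$ is closed under disjoint unions.
\end{lemma}

\begin{proof}
Let $N\subseteq V$ and $N'\subseteq V'$ be good. We show that $M=N\cup N'\subseteq V\oplus V'$ is good. It avoids $0$, and it is sparse by Lemma~\ref{lem:union}(a). A subspace spanned by at most $2k$ elements of $M$ has the form $U\oplus U'$, where $U$ and $U'$ are spanned by at most $2k$ elements of $N$ and $N'$, respectively. Two applications of Lemma~\ref{lem:union}(b) give
$$
M\peel N\cup(N'\cap U')\peel (N\cap U)\cup(N'\cap U')=M\cap(U\oplus U').\qedhere
$$
\end{proof}

To glue along a $k$-tuple, we need to know how the tuple can be extended by $k$ further elements.

\begin{definition}
Let $N$ be a good configuration and let $\vc{a},\vc{b}\in N^k$. Let $\lambda$ be the linear map on $\Fp^{2k}$ that sends the standard basis to $a_1,\dots,a_k,b_1,\dots,b_k$. The \emph{diagram} of $(\vc{a},\vc{b})$ is the pair $(\ker\lambda,\lambda^{-1}(N))$.

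The \emph{profile} of $\vc{a}$ is the set of the diagrams of $(\vc{a},\vc{b})$ for all $\vc{b}\in N^k$.
\end{definition}

A diagram is a pair of subsets of $\Fp^{2k}$, so there are only finitely many profiles. Suppose that $(\vc{a},\vc{b})$ in $N$ and $(\vc{a}',\vc{b}')$ in $N'$ have the same diagram. Then there is a linear isomorphism between their spans that sends $(\vc{a},\vc{b})$ to $(\vc{a}',\vc{b}')$ and maps $N\cap\Span(\vc{a},\vc{b})$ onto $N'\cap\Span(\vc{a}',\vc{b}')$.

\begin{proposition}\label{prop:glue}
Let $N$ and $N'$ be good configurations, and let $\vc{a}\in N^k$ and $\vc{a}'\in (N')^k$ have the same profile. Then the gluing of $N$ and $N'$ along $\vc{a}=\vc{a}'$ is in $\KK$.
\end{proposition}

\begin{proof}
Let $V$ and $V'$ be the ambient spaces. The two profiles have a common diagram, which gives a linear isomorphism $\Span(\vc{a})\to\Span(\vc{a}')$ that sends $\vc{a}$ to $\vc{a}'$ and matches the elements of $N$ with those of $N'$. We identify these two subspaces. So we may assume that $V$ and $V'$ lie in a common space, that $\vc{a}=\vc{a}'$, and that $W=V\cap V'$ satisfies
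$$
W=\Span(\vc{a}),\qquad N\cap W=N'\cap W.
$$
It suffices to show that $M=N\cup N'$ is good. It avoids $0$, and it is sparse by Lemma~\ref{lem:union}(a).

Let $U$ be spanned by at most $2k$ elements of $M$. At most $k$ of them lie outside $N$, or at most $k$ of them lie outside $N'$. By symmetry we assume the former. List the spanning elements outside $N$ in a tuple $\vc{b}'\in(N')^k$, padding with $a_1$ if necessary, and put
$$
U'=\Span(\vc{a},\vc{b}')\subseteq V'.
$$
Then $U\subseteq V+U'$. We peel $M$ to $M\cap U$ in three steps.

\emph{Step 1: removing most of $N'$.} The subspace $U'$ contains $W$ and is spanned by at most $2k$ elements of $N'$. Hence $N'\peel N'\cap U'$, and Lemma~\ref{lem:union}(b) gives
$$
M\peel Z_1,\qquad\mbox{where } Z_1=N\cup(N'\cap U').
$$
Since $V'\cap(V+U')=W+U'=U'$, we also have $Z_1=M\cap(V+U')$.

\emph{Step 2: folding the rest into $N$.} As the profiles agree, there is $\vc{b}\in N^k$ such that $(\vc{a},\vc{b})$ in $N$ has the same diagram as $(\vc{a},\vc{b}')$ in $N'$. We get a linear map $\varphi\colon U'\to V$ that is the identity on $W$ and sends $N'\cap U'$ into $N$. Because $V\cap U'=W$, the map $\varphi$ and the identity on $V$ combine to a linear map
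$$
\psi\colon V+U'\to V .
$$
It sends $Z_1$ into $N$, so it restricts to a homomorphism $Z_1\to N$. The elements spanning $U$ are in $Z_1$. Therefore $\psi(U)$ is spanned by at most $2k$ elements of $N$, and $N\peel N\cap\psi(U)$. By Lemma~\ref{lem:peel}(a),
$$
Z_1\peel Z_2,\qquad\mbox{where } Z_2=M\cap\psi^{-1}(\psi(U)).
$$

\emph{Step 3: lifting from the finite field.} The map $\psi$ is onto $V$, so its kernel has dimension $\dim U'-\dim W\leq k$. Thus $\psi^{-1}(\psi(U))$ has dimension at most $3k$, and $|Z_2|\leq m$ by the sparsity of $M$. Clearly $M\cap U\subseteq Z_2$. Let $M\cap U\subsetneq Y\subseteq Z_2$. Some linear functional is zero on $U$ and nonzero at an element of $Y$. Its restriction to $Y$ is a nonzero balanced map to $\Fp$ that is zero on $M\cap U$. By Lemma~\ref{lem:lift}, there is such a map with integer values. Hence $Z_2\peel M\cap U$.

Lemma~\ref{lem:peel}(b) now gives $M\peel M\cap U$.
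\end{proof}

\subsection{Membership can be decided in polynomial time}\label{subsec:alg}

Given a structure $X$, we search for the most general good configuration to which $X$ could map. The following lemma is what makes this search deterministic.

For a vector space $U$ and a subspace $G$ of its dual $U^*$, let $\ev_G\colon U\to G^*$ be the evaluation map. Given $P\subseteq U$, we call $G$ \emph{$P$-sparse} if the configuration $\ev_G(P)$ is sparse.

\begin{lemma}\label{lem:sum}
For every $P\subseteq U$ there is a largest $P$-sparse subspace of $U^*$.
\end{lemma}

\begin{proof}
The zero subspace is $P$-sparse. So it is enough to show that $G=G_1+G_2$ is $P$-sparse whenever $G_1$ and $G_2$ are. The restriction maps $\rho_i\colon G^*\to G_i^*$ are jointly injective, and they send $\ev_G(P)\cup\{0\}$ into $\ev_{G_i}(P)\cup\{0\}$.

Let $D\subseteq G^*$ be a subspace of dimension $r\leq 3k$. If some $\rho_i$ is injective on $D$, then $D$ contains at most $f(r)$ elements of $\ev_G(P)\cup\{0\}$. Otherwise both $\rho_i(D)$ have dimension at most $r-1$, and the number of such elements is at most $f(r-1)^2\leq f(r)$.
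\end{proof}

\begin{proposition}\label{prop:alg}
Membership in $\KK$ can be decided in polynomial time.
\end{proposition}

\begin{proof}
Let $X$ be the input. The algorithm maintains a vector space $L$ of balanced maps $X\to\Fp$, initially the space of all of them. Each $x\in X$ defines an element $\hat{x}\in L^*$ by $\hat{x}(v)=v(x)$. These elements span $L^*$, and $x\mapsto\hat{x}$ is a homomorphism from $X$ to the configuration
$$
N_L=\{\hat{x}: x\in X\}\subseteq L^* .
$$
Each $v\in L$ in turn defines a linear functional $\tilde{v}$ on $L^*$, with $\tilde{v}(\hat{x})=v(x)$, and every functional on $L^*$ arises in this way.

We keep the following invariant.
\begin{quote}
$(*)$ If $h\colon X\to N$ is a homomorphism to a good configuration $N\subseteq V$, then $\alpha\circ h\in L$ for every $\alpha\in V^*$.
\end{quote}
It holds initially. For $h$ as in $(*)$, every linear relation among the vectors $\hat{x}$ also holds among the vectors $h(x)$. So there is a linear map
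$$
\pi\colon L^*\to V\qquad\mbox{with}\qquad \pi(\hat{x})=h(x)\ \mbox{ for all } x\in X .
$$
It restricts to a homomorphism $N_L\to N$. For $v=\alpha\circ h$ we have $\tilde{v}=\alpha\circ\pi$.

If $0\in N_L$, we reject. This is correct, because any $h$ as above would take the value $\pi(0)=0$. If $N_L$ is good, we accept. Otherwise we are in one of the two cases below. In each of them we replace $L$ by a proper subspace that still satisfies $(*)$, and start again.

\emph{Case 1: $N_L$ is not sparse.} Find a subspace $U$ of dimension $r\leq 3k$, spanned by elements of $N_L$, that contains more than $f(r)$ elements of $N_L\cup\{0\}$. Let $P=N_L\cap U$. Let $G\subseteq U^*$ be the largest $P$-sparse subspace. It is found by exhaustive search, since $|U^*|\leq p^{3k}$. Replace $L$ by
$$
\{v\in L:\ \tilde{v}|_U\in G\}.
$$
This subspace is proper, because $G\neq U^*$ and $v\mapsto\tilde{v}|_U$ maps $L$ onto $U^*$.

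To check $(*)$, take $h$ and $\pi$ as above and let $G_h=\{\alpha\circ\pi|_U:\alpha\in V^*\}$. The maps $\ev_{G_h}$ and $\pi|_U$ have the same kernel. Hence $\ev_{G_h}(P)$ is linearly isomorphic to $\pi(P)\subseteq N$, which is sparse. Thus $G_h\subseteq G$, as required.

\emph{Case 2: $N_L$ is sparse, but there is a subspace $U$, spanned by at most $2k$ elements of $N_L$, such that $N_L$ does not peel to $S=N_L\cap U$.} By Lemma~\ref{lem:peel}(d), this means that $T=\cl(S)$, computed in $N_L$, is strictly larger than $S$. Sparsity gives $|S|\leq m$.

Let $B$ be the set of all balanced maps $T\to\mathbb{Z}$ with values in $[-H,H]$. By Lemma~\ref{lem:peel}(d), a rational balanced map on $T$ is determined by its restriction to $S$. So we can compute $B$ by solving at most $(2H+1)^m$ systems of linear equations. Let $G\subseteq\Fp^T$ be the span of the reductions of the members of $B$. Replace $L$ by
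$$
\{v\in L:\ \tilde{v}|_T\in G\}.
$$

We first check $(*)$. Take $h$ and $\pi$ as above. The subspace $\pi(U)$ is spanned by at most $2k$ elements of $N$. Hence $N$ peels to $Y=N\cap\pi(U)$, and $|Y|\leq m$. By Lemma~\ref{lem:peel}(a), $N_L$ peels to $N_L\cap\pi^{-1}(Y)$. This set contains $S$, so it contains $T$. In other words, $\pi$ restricts to a homomorphism $T\to Y$. For $\alpha\in V^*$, Lemma~\ref{lem:lift} writes $\alpha|_Y$ as a linear combination of reductions of balanced maps with values in $[-H,H]$. Composing with $\pi$ shows that $\alpha\circ\pi|_T\in G$.

It remains to see that the new space is proper. Consider the integer matrix with rows $B$ and columns $T$, and let $\rho$ be its rank over $\mathbb{Q}$. A rational combination of rows that is zero on $S$ is zero. So the columns in $S$ already have rank $\rho$, and $\rho\leq m$. These columns contain a nonzero $\rho\times\rho$ minor, whose absolute value is at most $m!\,H^m<p$. Therefore they have rank $\rho$ over $\Fp$ too, while the whole matrix has rank at most $\rho$ over $\Fp$. It follows that the only member of $G$ that is zero on $S$ is the zero map. On the other hand, $T$ has an element $t\notin U$, and there is $v\in L$ such that $\tilde{v}$ is zero on $U$ and $\tilde{v}(t)\neq 0$. This $v$ is not in the new space.

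The dimension of $L$ is at most $|X|$ and drops in each round. A round examines at most $(|X|+1)^{3k}$ subspaces and uses linear algebra over $\Fp$ and $\mathbb{Q}$. The numbers $m$, $H$, and $p$ depend only on $k$, so the running time is polynomial.
\end{proof}

\subsection{The template}\label{subsec:template}

Let $\DD$ be the class of countable structures all of whose finite substructures are in $\KK$. A finite structure that maps to a member of $\DD$ is in $\KK$. Consequently, $\DD$ is closed under direct limits of sequences of homomorphisms, since each finite substructure of the limit maps to some term of the sequence.

Call $D\in\DD$ \emph{closed} if every homomorphism from $D$ to a member of $\DD$ preserves the pp-types of all tuples. Such a homomorphism is then an embedding. The union of an increasing sequence of closed structures is closed. The following fact is standard (cf.~\cite{BHM12}).

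\begin{lemma}\label{lem:closed}
Every $D\in\DD$ has a homomorphism to a closed structure.
\end{lemma}

\begin{proof}
Go through the countably many pairs $(\phi,\vc{d})$ consisting of a pp-formula and a tuple in $D$. Whenever the current structure has a homomorphism to a member of $\DD$ in which the image of $\vc{d}$ satisfies $\phi$, pass to that member. Take the direct limit. Repeat this process countably many times and take the direct limit again. Suppose that a homomorphism from the result to a member of $\DD$ makes a pp-formula true of the image of a tuple. Then this was possible when the corresponding pair was considered, so the formula is already true of the tuple.
\end{proof}

Let $G$ be a gluing of two countable structures. Each finite substructure of $G$ is contained in the gluing of two finite substructures of the parts. So membership of $G$ in $\DD$ can be tested on arbitrarily large finite substructures of the parts.

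\begin{lemma}\label{lem:homogeneous}
There is a closed structure $C$ such that the finite structures with a homomorphism to $C$ are exactly the members of $\KK$, and any two tuples of $C$ with the same pp-type are in the same orbit.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:disjoint}, the disjoint union of all members of $\KK$, one for each isomorphism type, is in $\DD$. Map it to a closed structure $D_0$. We construct a chain $D_0\subseteq D_1\subseteq\cdots$ of closed structures and let $C$ be its union. Then $C$ is closed, and the first property holds.

At stage $i$ we consider tuples $\vc{c},\vc{d}$ with the same pp-type in $D_i$, and an element $e\in D_i$. Let $G$ be the gluing of two copies of $D_i$, along $\vc{c}$ in the first copy and $\vc{d}$ in the second. We claim that $G\in\DD$. Take finite substructures $F$ and $F'$ of $D_i$ that contain $\vc{c}$ and $\vc{d}$, respectively. The pp-formula that describes $(F',\vc{d})$ is true of $\vc{c}$, so some homomorphism $F'\to D_i$ sends $\vc{d}$ to $\vc{c}$. Together with the inclusion of $F$, it maps the gluing of $F$ and $F'$ to $D_i$. This proves the claim.

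Map $G$ to a closed structure $D_{i+1}$. Both copies of $D_i$ embed into $D_{i+1}$ with their pp-types preserved. We identify $D_i$ with the second copy. The first copy gives a map $\iota\colon D_i\to D_{i+1}$ with $\iota(\vc{c})=\vc{d}$. Thus $(\vc{c},e)$ and $(\vc{d},\iota(e))$ have the same pp-type in $D_{i+1}$, and hence in $C$.

We arrange the stages so that each such choice of $\vc{c},\vc{d},e$ in $C$ is eventually considered. Tuples with the same pp-type satisfy the same atomic formulas, so a back-and-forth argument yields the required automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the structure from Lemma~\ref{lem:homogeneous}. Its CSP is the membership problem for $\KK$, which is solvable in polynomial time by Proposition~\ref{prop:alg}. By Lemma~\ref{lem:sandwich}, we have $\OneInThree\to C$, and every finite substructure of $C$ maps to $\NAE$. Hence $C\to\NAE$ by compactness.

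It remains to count the orbits. Write $C$ as the union of finite substructures $F_1\subseteq F_2\subseteq\cdots$, and choose a homomorphism $h_i$ from each $F_i$ to a good configuration. There are finitely many profiles. So we can assign to each $\vc{c}\in C^k$ a profile that $h_i(\vc{c})$ has for infinitely many $i$.

Suppose that $\vc{c}$ and $\vc{d}$ are assigned the same profile. By Proposition~\ref{prop:glue}, the gluing of $F_i$ and $F_j$ along $\vc{c}=\vc{d}$ is in $\KK$ for arbitrarily large $i$ and $j$. Therefore the gluing of two copies of $C$ along $\vc{c}=\vc{d}$ is in $\DD$. The two natural homomorphisms from $C$ to this gluing send $\vc{c}$ and $\vc{d}$ to the same tuple. Both preserve pp-types, because $C$ is closed. So $\vc{c}$ and $\vc{d}$ have the same pp-type in $C$, and they are in the same orbit. The number of orbits of $k$-tuples is thus at most the number of profiles.
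\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that $(\OneInThree,\NAE)$ has tractable sandwiches with finitely many orbits of $k$-tuples, for every $k$. The numerical sandwiches have infinitely many orbits of pairs because they remember the exact ratios between variables. The construction shows that a polynomial time algorithm can do without this memory. It needs rational solutions only to exist, one layer at a time, and everything it has to know about a $k$-tuple fits into a vector space over a finite field.

The argument does not reach $\omega$-categoricity. Lemma~\ref{lem:lift} needs $p$ to be large compared with the sets being lifted, so $p$ grows with $k$. Our bound on the number of orbits then grows with $k$ too, even for single elements, and we cannot pass to a limit. The original problem is still open.

\begin{question}[\cite{Bar19}]
Is there an $\omega$-categorical sandwich for $(\OneInThree,\NAE)$ whose CSP is not NP-hard?
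\end{question}

The proof of Theorem~\ref{thm:barto} chooses the arity of a polymorphism after seeing the size of the domain. Theorem~\ref{thm:main} leaves room for a hardness proof that is adaptive in the same way, one that first counts the orbits of short tuples and then decides how long a tuple to look at. The following question asks whether this room is really there.

\begin{question}
Is there a function $g$ such that, for every $k$, some tractable sandwich for $(\OneInThree,\NAE)$ has at most $g(j)$ orbits of $j$-tuples for all $j\leq k$?
\end{question}

Finally, our proof uses a special feature of the template: a constraint is satisfied as soon as one layer meets it, and it can then be discarded. It would be interesting to know whether the theorem holds without this feature.

\begin{question}
Let $(\relstr{A},\relstr{B})$ be a finite template with a tractable sandwich. Does it have, for every $k$, a tractable sandwich with finitely many orbits of $k$-tuples?
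\end{question}

\end{document}
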